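\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{problem}[theo]{Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sub}{\subseteq}
\newcommand{\SF}{\mathcal S}
\newcommand{\MF}{\mathcal M}

\begin{document}
\title{Edge-disjoint spiders in infinite graphs:\\ the exact range of a Halin type result}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $H$ is edge-ubiquitous if arbitrarily many edge-disjoint copies of $H$ in a graph always force infinitely many. We show that a connected graph obtained from a finite graph by attaching $k\ge2$ rays is edge-ubiquitous if and only if it is a spider and $k\le4$. This extends the theorem of Bowler, Carmesin and Pott on double rays.
\end{abstract}

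\section{Introduction}
A graph $G$ has \emph{arbitrarily many} edge-disjoint copies of $H$ if it has $n$ of them for each $n\in\N$. Following Bowler, Carmesin and Pott~\cite{BCP}, we call $H$ \emph{edge-ubiquitous} if every such $G$ has infinitely many edge-disjoint copies of~$H$. Halin proved the corresponding vertex-disjoint property for the ray~\cite{H65} and the double ray~\cite{H70}. Rays with constrained first vertices were treated by Jung~\cite{J} in the vertex-disjoint setting and by Andreae~\cite{A81} in the edge-disjoint one.

The main theorem of~\cite{BCP}, conjectured by Andreae, is that the double ray is edge-ubiquitous. Its authors sketch extensions to finite disjoint unions of rays and to three rays with a common first vertex, and they ask which other graphs are edge-ubiquitous. We answer this for all connected graphs made from a finite graph and finitely many, but at least two, rays.

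A \emph{spider} is a union of finitely many paths and rays, its \emph{legs}, which share their first vertex, its \emph{centre}, and are otherwise disjoint. A \emph{$k$-spider} has exactly $k$ legs, all of them rays. To \emph{attach} a ray to a graph is to identify the first vertex of a new ray with a vertex of that graph.

\begin{theo}\label{main}
Let $H$ be a connected graph obtained from a finite graph by attaching $k$ rays, where $2\le k<\infty$. Then $H$ is edge-ubiquitous if and only if $H$ is a spider and $k\le4$.
\end{theo}

The double ray is the $2$-spider. Theorem~\ref{main} allows up to two further infinite legs and any finite number of finite legs, and shows that nothing else can be allowed. In particular it gives a negative answer to the question in~\cite{BCP} about two double rays joined by an edge. The assumption $k\ge2$ cannot be dropped; see Section~\ref{outlook}.

Vertex-disjoint copies behave differently. By a theorem of Andreae~\cite{A79}, extended to all trees in~\cite{BE}, arbitrarily many disjoint subdivisions of a locally finite tree force infinitely many. The $5$-spider is isomorphic to all its subdivisions, so this theorem has no edge-disjoint analogue. The other problem of~\cite{BCP}, on directed double rays, has recently been answered in the negative by Hamann and Heuer~\cite{HH}.

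The double rays in~\cite{BCP} are built from their tails, which are joined up afterwards. Joining up four rays need not produce a vertex of degree four. So we have to keep centres of the given spiders, and lead the spiders already constructed past each new centre.

Section~\ref{wide} deals with ends near which there are many disjoint rays, and Section~\ref{narrow} with the remaining ends. The heart of the proof is a lemma on finite graphs in Subsection~\ref{sec:merge}, which is the only source of the bound $k\le4$. In Section~\ref{spiders} we deduce the positive half of Theorem~\ref{main}. Section~\ref{counter} contains two constructions giving the negative half, and we close with two open problems.

\section{Preliminaries}
We use the terminology of~\cite{D}. All graphs are countable; this loses nothing, as a host graph may be replaced by a union of countably many copies of~$H$.

For an end $\omega$ of $G$ and a finite set $S\sub V(G)$, let $C(S,\omega)$ be the vertex set of the component of $G-S$ containing tails of the rays in~$\omega$. A vertex $v$ \emph{dominates} $\omega$ if $v\in C(S,\omega)$ whenever $v\notin S$. The end is \emph{thin} if the number of disjoint rays in it is bounded, and \emph{thick} otherwise. It is \emph{isolated} if some $C(S,\omega)$ contains only rays of~$\omega$. We call $\omega$ \emph{narrow} if it is thin and isolated, and \emph{wide} otherwise. We need three standard facts.
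\begin{enumerate}[(E1)]
\item If $f$ assigns to each finite $S$ a component of $G-S$, and $f(S')\sub f(S)$ for $S\sub S'$, then $f=C(\cdot,\omega)$ for some end $\omega$~\cite{DK}.
\item If $\omega$ is undominated and $S$ is finite, then some $C(S',\omega)$ has no vertex in or adjacent to~$S$. By iteration, its distance from $S$ can be made arbitrarily large.
\item Only finitely many vertices dominate a thin end.
\end{enumerate}

\subsection{Fans and flows}
Let $a\ne b$ be vertices of a multigraph. An \emph{$a$--$b$ fan} of \emph{size} $r$ is a union of $r$ edge-disjoint and internally disjoint $a$--$b$ paths; its \emph{centre} is~$a$. An \emph{$A$--$B$ linkage}, where $|A|=|B|$, is a union of $|A|$ disjoint $A$--$B$ paths.

Form a network by replacing each vertex $v\neq a,b$ with a \emph{vertex arc} $v^-v^+$, putting $a^+=a$ and $b^-=b$, and replacing each edge $uv$ with those of the \emph{edge arcs} $u^+v^-$, $v^+u^-$ that are defined. An \emph{$n$-flow} is an integral $a$--$b$ flow of finite support, where vertex arcs have capacity $n$ and edge arcs have capacity~$1$. Any $n$ edge-disjoint $a$--$b$ fans add up to an $n$-flow.

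\begin{lem}\label{split}
An $n$-flow $\varphi$ of value $w$ without directed cycles is the sum of $n$ edge-disjoint $a$--$b$ fans, each of size $\lfloor w/n\rfloor$ or $\lceil w/n\rceil$.
\end{lem}
\begin{proof}
By the integrality theorem for flows, $\varphi/n$ can be rounded up or down on each arc to an integral flow $\psi$ of value $\lfloor w/n\rfloor$ or $\lceil w/n\rceil$. Then $\psi$ is a fan and $\varphi-\psi$ is an $(n-1)$-flow, so induction applies. No edge is used in both directions, since that would give a directed cycle.
\end{proof}

With the max-flow min-cut theorem this gives the mixed Menger theorem of Egawa, Kaneko and Matsumoto~\cite{EKM}, which we need in two forms. Call a pair $(Y,F)$ of a vertex set and an edge set \emph{$(k,n)$-small} if $n|Y|+|F|<kn$.

\begin{lem}\label{mixed}
\begin{enumerate}[(i)]
\item If no $(k,n)$-small pair separates the finite vertex sets $A$ and $B$ in $G$, then $G$ contains $n$ edge-disjoint unions of $k$ disjoint $A$--$B$ paths.
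\item Let $G$ be locally finite. If $v$ lies in an infinite component of $G-Y-F$ for every $(k,n)$-small pair with $v\notin Y$, then $v$ is the centre of $n$ edge-disjoint $k$-spiders.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), join new vertices $a$ and $b$ by $kn$ parallel edges to each vertex of $A$ and $B$, respectively. Augmenting paths lead to an $n$-flow of value $kn$, as otherwise we find a small separating pair. Cancel its cycles and apply Lemma~\ref{split}. For (ii), argue likewise with $a=v$, after identifying all vertices outside a large ball around $v$ to a vertex~$b$. Then apply K\H onig's infinity lemma.
\end{proof}

\subsection{Gates of a thin end}
In this subsection $\omega$ is a thin undominated end of~$G$. A \emph{gate} is a pair $(K,X)$, where $K$ is of the form $C(S,\omega)$ and $X\sub N(K)$, such that the set $F$ of edges from $K$ to $V(G)\sm(K\cup X)$ is finite. Given gates $(K_p,X_p)$ with edge sets $F_p$, and $p<q$, let $G_{pq}$ be the graph $G[(K_p\cup X_p)\sm K_q]$ without the edges inside~$X_p$. The next lemma is a variant of the capturing sequences of~\cite{BCP}.

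\begin{lem}\label{gates}
There are integers $d,c$ and gates $(K_p,X_p)_{p\in\N}$ such that
\begin{enumerate}[(1)]
\item $|X_p|=d$ and $|F_p|\le c$;
\item $K_{p+1}\cup N(K_{p+1})\sub K_p$ and $\bigcap_pK_p=\emptyset$;
\item for each $n$, if $p$ is large enough and $q>p$, then $G_{pq}$ contains $n$ edge-disjoint $X_p$--$X_q$ linkages.
\end{enumerate}
\end{lem}
\begin{proof}
By (E2), we can ensure (2) recursively by making each $K_p$ avoid a suitable finite set. First do this with $|N(K_p)|$ as small as possible at each step. If a finite set $Y$ separates $N(K_p)$ from $N(K_{p+1})$, then $C(Y,\omega)\sub K_p$, so $|Y|\ge|N(K_p)|$. The paths given by Menger's theorem concatenate to $|N(K_p)|$ disjoint rays in~$\omega$. Hence the numbers $|N(K_p)|$ are bounded.

So there are $d,c$ such that every finite vertex set is avoided by $K$ for some gate with $|X|\le d$ and $|F|\le c$. Take such a pair with $d$ minimal, and choose a new sequence of such gates satisfying~(2).

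Fix $n$, and suppose that a $(d,n)$-small pair $(Y,F)$ separates $X_p$ from $X_q$ in~$G_{pq}$. The component $K$ of $G-Y-(F\cup F_p\cup F_q)$ containing $K_q$ then lies in~$K_p$. So $(K,Y\cap N(K))$ is a gate with fewer than $d$ vertices in its second coordinate and at most $dn+2c$ edges. By the minimality of $d$, this is impossible for large~$p$. Lemma~\ref{mixed}(i) now gives (3), and also (1) once finitely many gates are dropped.
\end{proof}

\begin{lem}[{\cite[Lemma 18]{BCP}}]\label{connector}
Let $S$ be a finite non-empty set of vertices of a connected graph, and let $\mathcal H$ be a set of edge-disjoint subgraphs all of whose components meet~$S$. Then some finite connected subgraph contains $S$ and shares edges with at most $2|S|-2$ members of~$\mathcal H$.
\end{lem}

Fix gates as in Lemma~\ref{gates}, and $e\ge0$ vertex sets $U_1,\dots,U_e$ each meeting every~$K_p$. A \emph{$t$-belt} in $G_{pq}$ is a union of an $X_p$--$X_q$ linkage $\Lambda$ and disjoint finite connected graphs $T_1,\dots,T_t\sub G[K_p]$ such that, for some indices $p<q_1<\dots<q_t<q$,
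\begin{itemize}
\item $T_i$ contains $X_{q_i}$ and meets each of $U_1,\dots,U_e$, and
\item each path of $\Lambda$ meets $X_{q_i}$ exactly once, and stays in $K_{q_i}$ afterwards.
\end{itemize}

\begin{lem}\label{belt}
Given $m$ and $t$, let $p$ be large enough, and let $q$ be large enough in terms of~$p$. Let $A\sub X_p$ and $B\sub X_q$ have equal size. Then $G_{pq}$ contains a $t$-belt and $m$ linkages from $A$ to $B$, all pairwise edge-disjoint, such that these $m$ linkages meet $X_p\cup X_q$ only in $A\cup B$.
\end{lem}
\begin{proof}
Let $p$ be large enough for (3) with $n=dm+1+2(d+e)$. Choose $t+dm$ pairs of indices $p<q_1<q_1'<q_2<q_2'<\cdots$ such that $G_{q_iq_i'}$ has a connected subgraph containing $X_{q_i}$ and a vertex of each of $U_1,\dots,U_e$. Let $q$ exceed all these indices. By Lemma~\ref{connector}, we can take such a subgraph $T_i$ to be finite and edge-disjoint from $dm+1$ edge-disjoint linkages across $G_{q_iq_i'}$. Concatenate these with linkages across the gaps. We obtain $dm+1$ linkages from $X_p$ to $X_q$ and $t+dm$ disjoint graphs $T_i$, all edge-disjoint. One of the linkages and $t$ of the $T_i$ form the belt.

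From the union of the others delete $(X_p\sm A)\cup(X_q\sm B)$. Let $(Y,F)$ be $(|A|,m)$-small. Then $Y\cup F$ misses one of the remaining $T_i$, and $F$ misses one of the remaining linkages. As $|Y|<|A|$, this linkage has a path starting in $A$ and a path ending in $B$ that avoid~$Y$. Both meet~$T_i$. So $(Y,F)$ does not separate $A$ from $B$, and Lemma~\ref{mixed}(i) applies.
\end{proof}

This use of many disjoint connected subgraphs, which recurs below, is familiar from linking lemmas such as those in~\cite{BE}.

\subsection{Systems and their traces}
Call a family $\SF$ of subgraphs \emph{large} if it has arbitrarily many edge-disjoint members; compare the thick families of~\cite{A79,BE}. If a large family is split into finitely many parts, one part is large. So there is an ultrafilter on $\SF$ consisting of large subfamilies. We always fix one, and use \emph{almost all} with reference to it. Almost all members avoid any given finite set of edges.

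Let $A,B$ be disjoint finite vertex sets. An \emph{$A$--$B$ system} is a union of disjoint paths and rays, its \emph{strands}, one starting at each vertex of $A$, such that every finite strand ends in $B$ and no strand meets $B$ otherwise. A \emph{centred} system has $k$ further strands, which share a first vertex outside $A\cup B$, the \emph{centre}, and otherwise obey the same rules. Thus $k$-spiders are centred $\emptyset$--$\emptyset$ systems. Strands are oriented away from their first vertices. Systems are not centred unless we say so.

Let $\SF$ be a large family of $A$--$B$ systems, or of centred ones, and partition $E(G)$ into classes~$E_i$. A \emph{boundary vertex} of $E_i$ is a vertex incident with $E_i$ that lies in $A\cup B$ or is incident with another class. We only use partitions in which each class has finitely many boundary vertices and each vertex is incident with finitely many classes. In the centred case, almost all centres must be incident with $E_1$ only.

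The edges of $P\in\SF$ in $E_i$ form its \emph{trace} on~$E_i$. This is an $A_i$--$B_i$ system, where $A_i$ and $B_i$ are the sets of boundary vertices at which its strands start and end; in the centred case the trace on $E_1$ is centred. For each $i$, almost all traces have the same $A_i$ and $B_i$ and contain the same boundary vertices. Let $G_i$ be the graph formed by $E_i$ with all other boundary vertices deleted. These data play the role of the shapes in~\cite{BCP}.

\begin{lem}\label{glue}
Suppose each $G_i$ has an infinite sequence of edge-disjoint $A_i$--$B_i$ systems. Then $G$ has an infinite sequence of edge-disjoint $A$--$B$ systems. In the centred case the same holds with centred systems in $G_1$ and in $G$, and with the same centres.
\end{lem}
\begin{proof}
Any finitely many of the above data are realised by a single $P\in\SF$. Hence a vertex lying in more than one $G_i$ lies in exactly two, belonging to $B_i$ for one and to $A_i$ for the other. A vertex of $A$ lies in just one $G_i$, and belongs to~$A_i$. A vertex of $B$ lies in $G_i$ only if it belongs to $B_i$, and every vertex of $B_i\sm B$ belongs to some~$A_{i'}$.

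Take the union of the $n$th systems of all the~$G_i$. In it, no vertex is entered twice, the centre and the vertices of $A$ are not entered, and an entered vertex is left again precisely if it is not in~$B$. Following the edges from $A$ and from the centre gives the $n$th system in~$G$.
\end{proof}

\section{The `wide' case}\label{wide}
We shall use the following two theorems on vertex-disjoint subgraphs.

\begin{theo}[Jung~\cite{J}]\label{jung}
If a graph has arbitrarily many disjoint rays starting in a vertex set $U$, then it has infinitely many.
\end{theo}

\begin{theo}[Andreae~\cite{A79}]\label{andreae}
If a graph has arbitrarily many disjoint subdivisions of a locally finite tree, then it has infinitely many.
\end{theo}

An \emph{$\aleph_0$-spider} is a union of infinitely many rays that pairwise meet just in their common first vertex. It contains infinitely many edge-disjoint copies of any spider.

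\begin{lem}\label{widedom}
If a wide end $\omega$ of $G$ is dominated, then $G$ contains an $\aleph_0$-spider.
\end{lem}
\begin{proof}
Let $v$ dominate~$\omega$. We need infinitely many disjoint rays in $G-v$ starting in~$N(v)$. If $\omega$ is not isolated, we choose them recursively outside~$\omega$. Indeed, some $C(S,\omega)$ with $v\in S$ avoids the rays chosen so far, and it contains a neighbour of $v$ and a ray not in~$\omega$.

If $\omega$ is thick, take $n$ disjoint rays of $\omega$ in $G-v$, and $n$ disjoint finite connected subgraphs of $G-v$ each meeting $N(v)$ and all these rays. In their union, no set of fewer than $n$ vertices meets all rays starting in~$N(v)$. By Menger's theorem and compactness there are $n$ disjoint such rays. Now apply Theorem~\ref{jung}.
\end{proof}

To \emph{clone} a vertex is to replace it by $k$ vertices that each have its neighbours.

\begin{lem}\label{wideundom}
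Let $\omega$ be a wide undominated end, and let $Z$ be a set of centres of $k$-spiders that meets every $C(S,\omega)$. Then for each $n$ there are $n$ disjoint $k$-spiders with centres in~$Z$.
\end{lem}
\begin{proof}
Let $t=(k+1)n$. For $0\le g\le n$ and $1\le i\le t$, in lexicographic order, we choose decreasing sets $K^{g,i}$ of the form $C(S,\omega)$, finite connected graphs $T^{g,i}\supseteq N(K^{g,i})$, and rays $R^{g,i}$. Along the way we choose $s_g\in Z$ for $g\ge1$, in $K^{g-1,t}$ but outside $K^{g,1}\cup N(K^{g,1})$. By (E2) we can arrange the following for each~$g$.
\begin{itemize}
\item If $\omega$ is thick, the $R^{g,i}$ are disjoint rays of $\omega$, and the $T^{g,i}$ are disjoint and each meet all of these rays.
\item Otherwise $\omega$ is not isolated, the $R^{g,i}$ are not in $\omega$, and the graphs $T^{g,i}\cup R^{g,i}$ are connected and disjoint.
\end{itemize}
Take the union of all these graphs and of one $k$-spider centred at each $s_g$, and clone every~$s_g$. The result is locally finite. By Menger's theorem and compactness, it suffices to show that after deleting any set $Y$ of fewer than $kn$ vertices, some clone still starts a ray.

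For each $g$, some connected graph $T^{g,i}\cup R^{g,i'}$ avoids $Y$ and $s_1,\dots,s_n$; put $K^g=K^{g,i}$. One of the $n$ disjoint sets $K^{g-1}\sm K^g$, counting the clones of $s_g$ as its elements, contains fewer than $k$ vertices of~$Y$. Start the legs of the spider at $s_g$ from different clones. One of them avoids $Y$ as long as it stays in this set. Either it stays there for ever, or it reaches $N(K^{g-1})\cup N(K^g)$. In both cases we obtain a ray avoiding~$Y$.
\end{proof}

\section{The `narrow' case}\label{narrow}
We say that the centres of a large family \emph{converge} to $\omega$ if each $C(S,\omega)$ contains the centres of almost all its members. This section is devoted to the following lemma.

\begin{lem}\label{thin}
Let $\omega$ be a thin end of $G$. Let $\SF$ be a large family of $A$--$B$ systems, or of centred ones, each containing $B$ and having exactly $j$ infinite strands, all in~$\omega$.
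\begin{enumerate}[(i)]
\item If the systems are not centred, then $G$ has infinitely many edge-disjoint $A$--$B$ systems.
\item Suppose they are centred, $j\le k\le4$, the end $\omega$ is undominated, and the centres converge to~$\omega$. Then $G$ has infinitely many edge-disjoint centred $A$--$B$ systems. Their centres are centres of members of $\SF$, and each $C(S,\omega)$ contains all but finitely many of them.
\end{enumerate}
\end{lem}

\subsection{Merging two families of fans}\label{sec:merge}
In the next lemma, the two given families may share edges with each other.

\begin{lem}\label{merge}
For $k\le4$ and every $m$ there is an integer $\nu$ with the following property. Suppose a multigraph $\Gamma$ contains $\nu$ edge-disjoint $a$--$b$ fans of size~$k$. Suppose it also contains $\nu$ edge-disjoint fans of size $k$ to $b$ with distinct centres, and let $Z$ be the set of these centres. Then $\Gamma$ contains $m$ fans from $a$ to $b$ and $m$ fans from distinct vertices of $Z$ to $b$, all of size $k$ and pairwise edge-disjoint.
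\end{lem}
\begin{proof}
We may assume that $\Gamma$ is finite. Call $(r,t)$ \emph{attainable} if for all $n\ge t$ and $h\ge1$ the hypotheses, with $\nu$ large enough in terms of $r,t,n,h$, yield the following pairwise edge-disjoint fans:
\begin{itemize}
\item $n$ fans from $a$ to $b$, of which $t$ have size $r+1$ and the others have size $r$;
\item $h$ fans of size $k$ from distinct vertices of $Z$ to~$b$.
\end{itemize}
The pair $(0,0)$ is attainable, and we want to attain $(k,0)$. If $(r,t)$ is attainable for all $t$, then so is $(r+1,0)$. So it suffices to pass from $(r,t)$ to $(r,t+1)$ when $r<k$.

Let $n\ge t+1$ and $h\ge1$ be given, and put $n'=n+h$. Use the attainability of $(r,t)$ with $n'$ and $2h+3$, taking also $\nu\ge n'$. We obtain an $n'$-flow $\varphi$ of value $rn'+t<kn'$, and a set $\MF$ of $2h+3$ fans from $Z$ whose edges carry no flow. The first of the given families provides an $n'$-flow of value $kn'$, so the residual digraph of $\varphi$ contains an $a$--$b$ path. If some such path avoids the edges of $h$ members of $\MF$, we augment $\varphi$, cancel cycles, apply Lemma~\ref{split} and are done. Assume there is no such path.

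\smallskip
\emph{Choosing a cut.} A \emph{front} is a set $R$ of nodes of the network, with $a\in R$ and $b\notin R$, such that
\begin{itemize}
\item every node of $R$ can be reached from $a$ by a residual path inside $R$, and
\item for some $h$ members of $\MF$, every residual arc leaving $R$ is an edge arc coming from an edge of one of them.
\end{itemize}
Fronts exist: take the nodes reachable from $a$ without using the edges of $h$ given members. Let $R$ be a maximal front, and call $h$ members witnessing this \emph{exceptional}.

No flow enters $R$, since the reverse of an arc carrying it would violate the second condition. It follows that $v^+\in R$ implies $v^-\in R$: otherwise $v^+$ was reached along a reversed arc, so that flow enters $R$ along $v^-v^+$. Thus $V(\Gamma)$ is partitioned into
\[
C=\{v: v^+\in R\},\quad X=\{v: v^-\in R,\ v^+\notin R\},\quad D=\{v:v^-\notin R\},
\]
with $a\in C$ and $b\in D$. The vertex arcs of $X$ are saturated, so $n'|X|\le rn'+t<kn'$. Hence $|X|\le k-1\le3$.

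Choose a set $\MF'$ of $h$ non-exceptional members of $\MF$ whose centres are not in $X$, and let $M\in\MF'$. No edge of $M$ joins $C$ to $D$, and one of its $k$ paths avoids $X$, so its centre lies in~$D$. Every path of $M$ that meets $C$ therefore contains two vertices of~$X$. \emph{As $|X|\le3$, there is at most one such path.} If there is one, let $u_M,v_M$ be its first and last vertices in $X$, and obtain $M^-$ from $M$ by deleting the edges and inner vertices of the segment between them. Otherwise put $M^-=M$. In both cases $M^-$ avoids~$C$.

\smallskip
\emph{Augmenting.} Delete the edge arcs of all the graphs $M^-$, and let $R'$ be the set of nodes now reachable from $a$ in the residual digraph. No deleted arc starts in $R$, and some residual arc leaves $R$, so $R'\supsetneq R$. If $b\notin R'$, then $\MF'$ witnesses that $R'$ is a front, contrary to the choice of~$R$. So there is a residual $a$--$b$ path avoiding the edges of all the~$M^-$. By replacing its segment up to its last node in $R$, we may assume that it leaves $R$ only once.

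Augment $\varphi$ along this path and cancel any cycles. Still no flow enters $R$, and the vertex arcs of $X$ are still saturated. By Lemma~\ref{split}, the new flow is the sum of $n'$ edge-disjoint fans, $t+1$ of size $r+1$ and the others of size~$r$. Each of these fans contains $X$, and each of its paths leaves $R$ only once. So each of them joins any two vertices of $X$ by a path through $a$ with all inner vertices in~$C$.

Give up $h$ of the fans of size $r$, one for each $M\in\MF'$. If $M^-\ne M$, add to $M^-$ such a $u_M$--$v_M$ path from the fan given up for~$M$. This restores a fan of size $k$ with the same centre as~$M$. These $h$ fans and the remaining $n$ fans from $a$ show that $(r,t+1)$ is attainable.
\end{proof}

\subsection{Making room for a new centre}
Assume the hypotheses of Lemma~\ref{thin}. From now on $D$ is the set of vertices dominating $\omega$, which is finite by (E3) and empty in case~(ii). Fix gates for $\omega$ in $G-D$ as in Lemma~\ref{gates}, with $A\cup B$ disjoint from every $K_p\cup X_p$. Belts refer to the sets $N(v)\sm D$ with $v\in D$.

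Note that $j\le d$. Indeed, take $c+1$ edge-disjoint members of $\SF$, and tails in $G-D$ of their infinite strands. For large $p$ these tails start outside $K_p$, and for one of the members they avoid $F_p$, so they all meet~$X_p$.

\begin{lem}\label{birth}
In case (ii), for each $m$ and all large enough $q$ there are $r>q$, sets $A'\sub X_q$ and $B'\sub X_r$ of size $j$, and a centre $s\in K_q\sm(K_r\cup X_r)$ of a member of $\SF$ with the following property. The graph $G_{qr}$ contains $m$ linkages from $A'$ to $B'$ meeting $X_q$ only in $A'$, and a finite graph $M$, all pairwise edge-disjoint, such that $M$ contains
\begin{enumerate}[(a)]
\item $k$ paths from $s$ to $X_q\cup B'$, disjoint except at $s$, that meet $X_q\cup B'$ only in their last vertices;
\item $j$ paths from $X_q\cup\{s\}$ to $B'$, disjoint except at $s$, that meet $X_q\cup\{s\}$ only in their first vertices.
\end{enumerate}
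The paths in (a) may meet those in (b).
\end{lem}
\begin{proof}
Let $\nu$ be given by Lemma~\ref{merge} for $2^dm+1$, and let $q$ be large enough for Lemma~\ref{gates}(3) with $n=\nu$. Take $2^d\nu^2+c$ edge-disjoint members of $\SF$ that avoid $F_q$ and have their centres in~$K_q$. Choose $r>q$ such that $K_r\cup X_r$ avoids their centres and their finite strands. Discard those that use an edge of $F_r$, and stop each infinite strand at its first vertex in~$X_r$. For $\nu^2$ of the members the stopping points form the same set~$B'$. Among them are $\nu$ whose centres are all equal or all distinct. We keep only these.

Form $\Gamma$ from $G_{qr}$ as follows. Add a set $Q$ of $\nu+k-j$ new vertices, and $\nu$ new parallel edges between any two vertices of $Q\cup X_q$. Fix $Q'\sub Q$ of size $k-j$, and join a new vertex $b$ by $\nu$ parallel edges to each of the $k$ vertices of $B'\cup Q'$.

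Each kept member yields a fan of size $k$ from its centre to~$b$. To see this, follow its $k$ strands from the centre until they reach $X_q\cup B'$. Say $f$ of these segments end in~$B'$. Each of the other $j-f$ vertices of $B'$ is the end of a stopped strand that meets $X_q$; take its final segment from~$X_q$. Assign to each final segment a different one of the $k-f$ initial segments ending in~$X_q$. If it starts where an initial segment ends, we assign that one; otherwise we join the two by a new edge. Continue the remaining $k-j$ initial segments to distinct vertices of $Q'$, and then all $k$ paths to~$b$. The $\nu$ resulting fans can be made edge-disjoint.

For a second family, take $\nu$ edge-disjoint $X_q$--$X_r$ linkages in~$G_{qr}$. In each keep the $j$ paths ending in $B'$, and complete them with new edges to a fan of size $k$ from a vertex of $Q\sm Q'$ to $b$, keeping these fans edge-disjoint. We give them distinct centres if the centres in the first family are equal, and a common centre otherwise.

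Lemma~\ref{merge} now yields $2^dm+1$ fans centred in $Q\sm Q'$ and a fan centred at the centre $s$ of a kept member, all of size $k$ and edge-disjoint. The paths of each of these fans have exactly the vertices of $B'\cup Q'$ as their penultimate vertices. In a fan centred in $Q\sm Q'$, consider the $j$ paths through $B'$, from their last vertices in $X_q$ to~$B'$. They form a linkage in $G_{qr}$, and $m$ of these linkages start in the same set~$A'$. Let $M$ be the part in $G_{qr}$ of the fan centred at~$s$. Initial and final segments of the paths of this fan give (a) and~(b).
\end{proof}

\subsection{Adding one system at a time}
\begin{proof}[Proof of Lemma~\ref{thin}]
We treat both cases together; in case (ii) all systems are centred. Let $t=|B|+j$ be the number of strands of a system. At stage $m$ we shall have an index $p$, large enough for Lemma~\ref{belt} with $m$ and $t$, a set $B^*\sub X_p$ of size $j$, and $m$ edge-disjoint finite $A$--$(B\cup B^*)$ systems avoiding~$K_p$. For $m=0$ any large $p$ and any $B^*$ will do.

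Choose $q>p$ large enough for Lemma~\ref{belt}, in case (ii) also for Lemma~\ref{birth}, and so large that every index from $q$ onwards can serve as $p$ at stage $m+1$. In case (ii) apply Lemma~\ref{birth}. In case (i) let $r=q$, let $A'=B'$ be any $j$ vertices of $X_q$, and let $M$ and the $m$ linkages consist of the trivial paths on~$B'$. These count as the paths (b), and there are no paths~(a).

By Lemma~\ref{belt}, $G_{pq}$ contains a $t$-belt $W$ and $m$ linkages from $B^*$ to $A'$, all edge-disjoint. Extend each of the $m$ systems along one of these linkages and then along one of the $A'$--$B'$ linkages. This gives $m$ edge-disjoint finite $A$--$(B\cup B')$ systems avoiding~$K_r$. We need one more.

Let $\Lambda$, $T_i$ and $q_i$ be as in the definition of the belt~$W$. Choose $P\in\SF$ avoiding the edges of the $m$ extended systems and of $F_{q_1},\dots,F_{q_t}$, and in case (ii) with its centre in~$K_{q_t}$. Let $J$ be the union of $P-K_{q_t}$, $W$, $M$, and one edge from each vertex of $D$ to each~$T_i$. Then $J$ is finite, avoids $K_r$, and is edge-disjoint from the extended systems. In case (ii) clone $s$ in~$J$. Call the clones and the vertices of $A$ \emph{sources}, and the vertices of $B\cup B'$ \emph{sinks}. There are $t$ of each, and a linkage between them in $J$ gives the new system.

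By Menger's theorem, it suffices to show that no set $Y$ of fewer than $t$ vertices separates the sources from the sinks. Some $T_i$ avoids $Y$; put $X=X_{q_i}$. All of $X\cup(D\sm Y)$ lies in one component of $J-Y$. Consider the following $t$ paths starting at the sources.
\begin{itemize}
\item Each strand of $P$ starting in $A$, up to its first vertex in $X\cup D$, or the whole strand if there is none. These paths avoid $K_{q_i}$, so a whole strand among them ends in~$B$.
\item Each path (a), started at its own clone and, if it ends in $X_q$, continued backwards along $\Lambda$ to~$X$. These paths lie in $K_{q_i}\cup X$.
\end{itemize}
They are disjoint outside $X$, so one of them avoids~$Y$. It leads from a source to a sink or to $X\cup(D\sm Y)$.

In the same way, follow the strands of $P$ backwards from $B$ until they meet $X\cup D$ or reach $A$. Follow the paths (b) backwards from $B'$, either to distinct clones, or to $X_q$ and on along $\Lambda$ to~$X$. One of these $t$ paths avoids $Y$, and leads from a sink to a source or to $X\cup(D\sm Y)$. So $Y$ does not separate the sources from the sinks.

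This completes stage $m+1$, with $r$ and $B'$ in place of $p$ and~$B^*$. In the limit each system becomes an $A$--$B$ system, and these are edge-disjoint. The assertion about centres holds because $s\in K_q$ and $q$ increases at every stage.
\end{proof}

\section{Spiders with at most four infinite legs}\label{spiders}
\subsection{A fixed centre}
Given a large family of systems, centred or not, and a finite set $S\supseteq A\cup B$, call a component of $G-S$ \emph{popular} if almost all members meet it. A member meets at most $|S|+1$ components, so only finitely many are popular. Almost all members avoid any finitely many given unpopular components.

\begin{lem}\label{rooted}
Let $G$ contain no $\aleph_0$-spider. If $G$ has arbitrarily many edge-disjoint $A$--$B$ systems, then it has infinitely many.
\end{lem}
\begin{proof}
Passing to a large subfamily and deleting the unused vertices of $B$, we may assume that all the systems contain $B$ and have exactly $j$ infinite strands. We use induction on~$j$. For $j=0$ the systems are finite and can be chosen greedily. Let $j>0$.

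Suppose first that for some finite $S\supseteq A\cup B$, no component of $G-S$ contains tails of all $j$ infinite strands of almost all systems. For each popular component form a class from the edges meeting it, and put the remaining edges in a last class. On the class of a popular component almost all traces have fewer than $j$ infinite strands, so induction applies. On the last class we find infinitely many edge-disjoint traces greedily, each avoiding the edges inside $S$ and the unpopular components met by its predecessors. Lemma~\ref{glue} completes this case.

Otherwise, by (E1), there is an end $\omega$ such that each $C(S,\omega)$ contains tails of all infinite strands of almost all systems. If $\omega$ is dominated, it is narrow by Lemma~\ref{widedom}. Then almost all systems have all their infinite strands in $\omega$, and Lemma~\ref{thin}(i) applies.

If $\omega$ is undominated, use (E2) to choose sets $K_1,K_2,\dots$ of the form $C(S,\omega)$ satisfying condition (2) of Lemma~\ref{gates}, and put $K_0=V(G)$. Let $E_p$ consist of the edges with an endvertex in $K_p$ but none in~$K_{p+1}$. For each $p$, almost all traces on $E_p$ are finite. So infinitely many edge-disjoint ones can be chosen greedily, and Lemma~\ref{glue} applies again.
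\end{proof}

\begin{cor}\label{fixed}
Let $G$ contain no $\aleph_0$-spider. If $v$ is the centre of arbitrarily many edge-disjoint $k$-spiders, then it is the centre of infinitely many.
\end{cor}
\begin{proof}
Subdivide each edge at $v$ once, then clone $v$, and let $A$ be the set of clones. This creates no $\aleph_0$-spider. Edge-disjoint $k$-spiders centred at $v$ give edge-disjoint $A$--$\emptyset$ systems and conversely, so Lemma~\ref{rooted} applies.
\end{proof}

\subsection{Finite legs}
Let $H$ be a spider with exactly $k\ge1$ infinite legs, and let $\ell\ge1$ be at least the length of each finite leg. The \emph{head} of a copy of $H$ is obtained by cutting off its infinite legs at length~$\ell$.

\begin{lem}\label{heads}
For $i\in I$ let $Q_i$ be a $k$-spider and $L_i$ a head with the same centre. If the $Q_i$ are pairwise edge-disjoint, the $L_i$ are pairwise edge-disjoint and $I$ is infinite, then there are infinitely many edge-disjoint copies of~$H$. If the $Q_i$ are pairwise disjoint and the $L_i$ are pairwise disjoint, then there are at least $|I|/(2\lambda+1)$ disjoint copies of $H$, where $\lambda$ is the order of a head.
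\end{lem}
\begin{proof}
We first show that $Q_i\cup L_i$ contains a copy of~$H$. Consider the $k$-spiders with the same centre whose $g$th leg, for each $g$, is a possibly trivial initial segment of a leg of $L_i$ followed by a tail of the $g$th leg of~$Q_i$. Choose one for which the tails omit as many edges of $Q_i$ as possible. A leg of $L_i$ that provides no non-trivial initial segment meets this spider only in the centre: otherwise we could follow it to the first other common vertex and shorten a tail. So at most $k$ legs of $L_i$ are used up. Besides the finite legs of $H$, the head $L_i$ has $k$ legs of length $\ell$, so its remaining legs accommodate all finite legs of~$H$.

Now draw an arrow from $i$ to $i'\ne i$ if $L_i$ and $Q_{i'}$ share an edge (for the second assertion, a vertex). All out-degrees are at most $\lambda$, so the underlying graph is $(2\lambda+1)$-colourable. A largest colour class gives the required copies.
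\end{proof}

\subsection{Moving centres}
\begin{lem}\label{positive}
Every spider $H$ with exactly $k$ infinite legs, $1\le k\le4$, is edge-ubiquitous.
\end{lem}
\begin{proof}
Let $G$ have a large family of copies of~$H$. Their infinite legs form a large family $\SF$ of $k$-spiders, each of which comes with a head. We may assume that $G$ contains no $\aleph_0$-spider.

If one vertex is the centre of almost all members, we choose infinitely many edge-disjoint heads there greedily, and apply Corollary~\ref{fixed} and Lemma~\ref{heads}. So assume that almost all centres avoid any given finite set.

Suppose that for some finite $S$ no component of $G-S$ contains almost all centres. Then almost all centres lie in unpopular components. Let $E_1$ consist of the edges meeting unpopular components, and $E_2$ of the other edges. Greedily choose infinitely many members with edge-disjoint heads whose traces on $E_1$ are centred $A_1$--$B_1$ systems in $G_1$, no two of them meeting the same unpopular component. Lemma~\ref{rooted} applies to $G_2$, and Lemmas~\ref{glue} and~\ref{heads} complete this case.

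By (E1), we may now assume that the centres converge to an end~$\omega$.

\smallskip
\emph{Case 1: a vertex $v$ dominates $\omega$.} We move the centres to~$v$. Given $n$, recursively choose sets $\SF_1,\dots,\SF_{kn}$, each of $n$ edge-disjoint members of $\SF$, and finite connected graphs $T_1,\dots,T_{kn}$ that pairwise meet exactly in $v$, such that $T_i$ contains the centres of~$\SF_i$. This is possible because every $C(S,\omega)$ contains a neighbour of $v$ and almost all centres.

The union of all these graphs is locally finite. A $(k,n)$-small pair $(Y,F)$ with $v\notin Y$ misses some~$T_i$. It then meets at most $n|Y|+|F|<kn$ of the $kn$ legs in $\SF_i$, so $v$ still lies in an infinite component after its deletion. By Lemma~\ref{mixed}(ii) and Corollary~\ref{fixed}, $v$ is the centre of infinitely many edge-disjoint $k$-spiders.

As $v$ dominates $\omega$, it sends infinitely many paths, disjoint except at $v$, to a ray. Extending an infinite selection of them along the ray gives infinitely many paths of length $\ell$ from $v$, disjoint except at~$v$. So there are infinitely many edge-disjoint copies of the head of $H$ centred at~$v$. The proof of Lemma~\ref{heads} uses only the isomorphism type of the heads, so it applies to these copies.

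\smallskip
\emph{Case 2: $\omega$ is undominated and wide.} By (E2), there is a set $Z$ of centres with pairwise disjoint heads that meets every $C(S,\omega)$. Lemmas~\ref{wideundom} and~\ref{heads} give arbitrarily many disjoint copies of~$H$. Every subdivision of $H$ contains a copy of $H$, so Theorem~\ref{andreae} gives infinitely many.

\smallskip
\emph{Case 3: $\omega$ is undominated and narrow.} Let $K=C(S,\omega)$ contain only rays of~$\omega$. Let $E_1$ consist of the edges meeting $K$, and $E_2$ of the other edges. The graph $G_1$ has just one end, which is thin and undominated, and almost all traces on $E_1$ have the same number $j\le k$ of infinite strands. Apply Lemma~\ref{thin}(ii) to $G_1$, Lemma~\ref{rooted} to $G_2$, and then Lemma~\ref{glue}. We obtain infinitely many edge-disjoint $k$-spiders whose centres carry heads, and each $C(S',\omega)$ contains all but finitely many of these centres. By (E2), infinitely many of the heads are pairwise disjoint, and Lemma~\ref{heads} applies.
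\end{proof}

\section{Two counterexamples}\label{counter}
Both constructions rest on the well-known fact that crossing paths in a wall share an edge. The \emph{$m\times n$ wall}, where $n$ may be infinite, has vertices $u_{ij},v_{ij}$ for positive integers $i\le m$ and $j\le n$. Its edges are $u_{ij}v_{ij}$, $v_{ij}u_{i,j+1}$ and $v_{ij}u_{i+1,j}$, whenever these are defined. The vertices with a fixed first index induce a \emph{row}, and those with a fixed second index a \emph{column}. A further vertex is placed \emph{on the left}, \emph{on the right}, \emph{on top} or \emph{at the bottom} by joining it to all $u_{i1}$, all $v_{in}$, all $u_{1j}$ or all $v_{mj}$, respectively. The vertices of the wall then still have degree at most~$3$. So planarity gives the following for finite walls.
\begin{equation}\label{cross}
\parbox{0.85\textwidth}{\emph{A path from left to right and a path from top to bottom, both with all inner vertices in the wall, have a common edge.}}\tag{$*$}
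\end{equation}

\begin{lem}\label{nonspider}
If $H$ is as in Theorem~\ref{main} and is not a spider, then $H$ is not edge-ubiquitous.
\end{lem}
\begin{proof}
Let $G_0$ consist of vertices $x,y_0,y_1,\dots$ and, for each $n\ge1$, an $n\times\infty$ wall $W_n$ with $x$ on the left, $y_{n-1}$ on top and $y_n$ at the bottom. By a \emph{pair} we mean two disjoint rays in $G_0$ starting at $x$ and~$y_0$.

There are $n$ edge-disjoint pairs for each~$n$. In the $i$th pair, the ray from $x$ follows row $i$ of~$W_{n+1}$. The ray from $y_0$ passes through $W_1,\dots,W_{n-1}$ along their $i$th columns, descends column $i$ of $W_n$ to row $n+1-i$, and then follows that row.

Suppose there are infinitely many edge-disjoint pairs. A ray in $G_0$ either has a tail in one wall or contains all but finitely many~$y_n$. So the first pair contains a ray $R$ lying in some~$W_n$. Let $R'$ be a ray that starts at $x$, otherwise lies in $W_n$, and shares a tail with~$R$. By~\eqref{cross}, applied to a long finite part of $W_n$, every $y_{n-1}$--$y_n$ path through $W_n$ shares an edge with~$R'$. As $E(R')\sm E(R)$ is finite, the ray from $y_0$ reaches $y_n$ in only finitely many of the pairs. In all other pairs it has a tail in one of $W_1,\dots,W_n$. But $W_i$ contains at most $i$ edge-disjoint rays, a contradiction.

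Write $H$ as a finite connected graph $H_0$ with rays attached at distinct vertices $z_1,\dots,z_k$. Put $t_1=x$ and $t_2=y_0$, and add to $G_0$ disjoint new $\aleph_0$-spiders with centres $t_3,\dots,t_k$. Add infinitely many disjoint copies of $H_0$, and join every copy of $z_g$ to~$t_g$. Finally, replace each edge outside the copies of $H_0$ by a path of length $|H_0|+1$. The resulting graph $G$ has arbitrarily many edge-disjoint copies of~$H$.

Consider any copy of $H$ in~$G$. As $H$ is not a spider, the image of $H_0$ contains a cycle or two vertices of degree at least $3$ in~$G$. It is connected and too small to contain any of the subdividing paths. Hence it meets one of the added copies of $H_0$, and lies in the finite component of $G-\{t_1,\dots,t_k\}$ containing that copy. Each of the $k$ disjoint attached rays therefore passes through exactly one~$t_g$. The tails starting at $t_1$ and $t_2$ cannot enter a finite component of $G-\{t_1,\dots,t_k\}$, so they form a subdivided pair. Thus $G$ does not have infinitely many edge-disjoint copies of~$H$.
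\end{proof}

\begin{lem}\label{five}
A spider $H$ with exactly $k\ge5$ infinite legs is not edge-ubiquitous, even in locally finite host graphs.
\end{lem}
\begin{proof}
For each $n\ge1$ take an $n\times n$ wall $W_n$ with $a_n$ on top, $b_n$ at the bottom, $l_n$ on the left and $r_n$ on the right, and further vertices $y_n,z_n,x_n^1,\dots,x_n^{k-3}$. Join each of the following pairs by a \emph{link}, consisting of $n$ new paths of length~$2$:
\begin{gather*}
y_na_n,\quad a_ny_{n+1},\quad z_nl_n,\quad r_nz_{n+1},\quad b_nb_{n+1},\quad x_n^gx_{n+1}^g\ \ (1\le g\le k-3),\\
a_nl_n,\quad a_nr_n,\quad y_nx_n^1,\quad z_nx_n^2,\quad a_nx_n^g\ \ (3\le g\le k-3).
\end{gather*}
At $a_n$ attach $n$ copies of each finite leg of~$H$. The resulting graph $G$ is locally finite.

There are $n$ edge-disjoint copies of $H$ centred at~$a_n$. Their infinite legs follow the $k$ routes
\begin{gather*}
a_ny_{n+1}a_{n+1}y_{n+2}\dots,\qquad a_nr_nz_{n+1}l_{n+1}r_{n+1}z_{n+2}\dots,\qquad a_nb_nb_{n+1}\dots,\\
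a_ny_nx_n^1x_{n+1}^1\dots,\qquad a_nl_nz_nx_n^2x_{n+1}^2\dots,\qquad a_nx_n^gx_{n+1}^g\dots\ \ (3\le g\le k-3).
\end{gather*}
The $i$th copy uses the $i$th path of each link, column $i$ of $W_n$, and row $i$ of each later wall.

Now let $Q$ be any $k$-spider in~$G$. Each of $y_n,z_n,x_n^g$ is incident with at most three links. Every ray from $l_n$ meets $\{z_n,a_n,b_n,r_n\}$, and every ray from $r_n$ meets $\{z_{n+1},a_n,b_n,l_n\}$. All unnamed vertices have degree at most~$3$. As $k\ge5$, the centre of $Q$ is $a_n$ or $b_n$ for some~$n$.

If it is $a_n$, some leg avoids the $k-1$ vertices $y_n,y_{n+1},l_n,r_n,x_n^3,\dots,x_n^{k-3}$. If it is $b_n$, some leg avoids $l_n,r_n,b_{n+1}$ and, for $n>1$, also~$b_{n-1}$. In both cases this leg crosses $W_n$ between top and bottom. On the other hand, for each $m>n$ some leg avoids the $k-1$ vertices $a_m,b_m,x_m^1,\dots,x_m^{k-3}$, and so it crosses $W_m$ from left to right.

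By~\eqref{cross}, edge-disjoint $k$-spiders therefore all have their centres in the same set $\{a_n,b_n\}$. These two vertices have finite degree, so there are only finitely many such spiders.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Spiders with $k\le4$ are edge-ubiquitous by Lemma~\ref{positive}. All other graphs in question are covered by Lemmas~\ref{nonspider} and~\ref{five}.
\end{proof}

\section{Outlook and open problems}\label{outlook}
Andreae~\cite{A81} showed that arbitrarily many edge-disjoint rays starting at a given vertex force infinitely many starting there. The same is not true for double rays through a given vertex. To see this, join a new vertex to each of $x$ and $y_0$ in the graph $G_0$ of Lemma~\ref{nonspider} by infinitely many paths of length~$2$. In particular, the assumption on $G$ in Corollary~\ref{fixed} is needed.

Theorem~\ref{main} does not extend to $k=1$, because a cycle with one ray attached is edge-ubiquitous. Indeed, for each $n$ take $n$ edge-disjoint copies, such that all the cycles chosen are pairwise edge-disjoint. Join a new vertex $v$ to the first vertex of each attached ray by a separate path of length~$2$. Andreae's theorem gives infinitely many edge-disjoint rays from~$v$. The first edge of each selects a different cycle, and this cycle and a tail of the ray form a copy of our graph. The colouring argument of Lemma~\ref{heads} makes infinitely many of these copies edge-disjoint. We have no classification for a single ray.

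\begin{problem}
Which graphs obtained from a finite connected graph by attaching one ray are edge-ubiquitous?
\end{problem}

The proof of Lemma~\ref{nonspider} depends on the distances in $H$, whereas Lemmas~\ref{positive} and~\ref{five} hold equally for subdivisions. This leads to our second question.

\begin{problem}
For which trees $T$ does every graph with arbitrarily many edge-disjoint subdivisions of $T$ have infinitely many?
\end{problem}

\begin{thebibliography}{99}
\bibitem{A79} T.~Andreae, \"Uber eine Eigenschaft lokalfiniter, unendlicher B\"aume, \emph{J. Combin. Theory Ser. B} 27 (1979), 202--215.
\bibitem{A81} T.~Andreae, \"Uber maximale Systeme von kantendisjunkten unendlichen Wegen in Graphen, \emph{Math. Nachr.} 101 (1981), 219--228.
\bibitem{BCP} N.~Bowler, J.~Carmesin and J.~Pott, Edge-disjoint double rays in infinite graphs: a Halin type result, \emph{J. Combin. Theory Ser. B} 111 (2015), 1--16. Numbering as in arXiv:1307.0992.
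\bibitem{BE} N.~Bowler, C.~Elbracht, J.~Erde, J.~P.~Gollin, K.~Heuer, M.~Pitz and M.~Teegen, Topological ubiquity of trees, \emph{J. Combin. Theory Ser. B} 157 (2022), 70--95.
\bibitem{D} R.~Diestel, \emph{Graph Theory}, 5th edition, Springer, 2017.
\bibitem{DK} R.~Diestel and D.~K\"uhn, Graph-theoretical versus topological ends of graphs, \emph{J. Combin. Theory Ser. B} 87 (2003), 197--206.
\bibitem{EKM} Y.~Egawa, A.~Kaneko and M.~Matsumoto, A mixed version of Menger's theorem, \emph{Combinatorica} 11 (1991), 71--74.
\bibitem{H65} R.~Halin, \"Uber die Maximalzahl fremder unendlicher Wege in Graphen, \emph{Math. Nachr.} 30 (1965), 63--85.
\bibitem{H70} R.~Halin, Die Maximalzahl fremder zweiseitig unendlicher Wege in Graphen, \emph{Math. Nachr.} 44 (1970), 119--127.
\bibitem{HH} M.~Hamann and K.~Heuer, The consistently oriented double ray is not ubiquitous, arXiv:2612.31222 (2026).
\bibitem{J} H.~A.~Jung, Wurzelb\"aume und unendliche Wege in Graphen, \emph{Math. Nachr.} 41 (1969), 1--22.
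\end{thebibliography}
\end{document}
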